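\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Sph}{\mathbb S}
\newcommand{\id}{\textup{id}}
\newcommand{\ev}{\textup{ev}}
\newcommand{\ra}{\longrightarrow}
\newcommand{\sma}{\wedge}
\newcommand{\ti}{\widetilde}

\title{A strict trivialization of the dual of a suspension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By results of Lazarev and Malkiewich, the Spanier--Whitehead dual of a suspension is a trivial square-zero extension of the sphere, as an augmented $A_\infty$ ring spectrum. We deduce this from one formula: a strictly coassociative comultiplication on the cylinder of $\Sigma X$, which is the diagonal at one end and zero at the other.
\end{abstract}

\maketitle

\parskip 0ex
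\tableofcontents
\parskip 2ex

\section{Introduction.}

The reduced diagonal of a suspension $\Sigma X$ is nullhomotopic, so all products in $\ti H^*(\Sigma X)$ are zero. The corresponding statement in stable homotopy theory concerns the duals
\[ D(\Sigma X) = F((\Sigma X)_+,\Sph), \qquad \ti D(\Sigma X) = F(\Sigma X,\Sph). \]
The first is a ring spectrum under the dual of the diagonal, augmented by evaluation at the basepoint. We wish to compare it with the square-zero extension $\Sph \vee \ti D(\Sigma X)_0$, where the subscript indicates the zero multiplication.

\begin{thm}\label{thm:main}
For every based CW complex $X$, the augmented $A_\infty$ ring spectra $D(\Sigma X)$ and $\Sph \vee \ti D(\Sigma X)_0$ are equivalent. More precisely, for a suitable multiplication on the middle term, there are stable equivalences of strictly associative augmented ring spectra
\[ D(\Sigma X) \overset{\sim}{\longleftarrow} \Sph \vee \ti D(\Sigma X \sma I_+) \overset{\sim}{\ra} \Sph \vee \ti D(\Sigma X)_0, \]
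natural in $X$. Here $I = [0,1]$.
\end{thm}

The first sentence is the main theorem of Malkiewich's paper \cite[Thm 1.1]{mal}, where it is the starting point for a splitting of $THH(D\Sigma X)$ and a calculation of $TC(DS^1)$. Lazarev had earlier obtained the unaugmented statement by obstruction theory \cite[4.1]{laz}. Malkiewich's proof enlarges a nullhomotopy of the diagonal to an action of an operad with contractible spaces. It then compares two suboperads, and converts the comparison into a zig-zag of rings by monadic bar constructions and Reedy cofibrant replacement.

More recently, Heuts and Land proved that the $n$-fold loop object of any augmented $E_n$-algebra in a stably $E_n$-monoidal $\infty$-category is trivial \cite[\S 2]{hl}. Their argument uses Lurie's description of the bar construction on a free algebra, resolutions by free algebras, and the identification of the stabilization of augmented algebras. Their theorem is more general than ours, and we do not treat $n > 1$. For related results on ordinary cochains, see Berger--Fresse \cite{bf} and Hu \cite[Lem 3.29]{hu}.

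The proof given here uses no operads, bar constructions, resolutions or obstruction groups. We begin with the same nullhomotopy as \cite[\S 2]{mal}, which on the circle is $\Delta_t(s) = (s+t,s)$. Higher homotopies enter that paper because $\Delta_t$ is not coassociative for $0<t<1$. Its two iterates are
\[ (s+2t,\,s+t,\,s) \qquad \text{and} \qquad (s+t,\,s+t,\,s). \]
Our observation is that the discrepancy disappears if we make $t$ a coordinate of the space, and reset it to zero in the factor that has been moved:
\[ (s,t) \longmapsto (s+t,0) \sma (s,t). \]
This is strictly coassociative, so there are no higher homotopies left to construct.

The reason for coassociativity is dual to a familiar piece of algebra. If $f\colon M \to A$ is a map of left modules over a ring $A$, then $m \cdot m' = f(m)m'$ is an associative product on $M$. Products of this kind occur, for instance, among Loday's examples of dialgebras \cite{loday}. We have not seen this device applied to Theorem \ref{thm:main} before.

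Section \ref{sec:proof} contains the entire proof. Section \ref{sec:remarks} collects some remarks on models and coefficients.

\section{Proof of Theorem \ref{thm:main}.}\label{sec:proof}

Spaces are compactly generated weak Hausdorff, and spectra are orthogonal spectra \cite{mmss}. Rings are strictly associative. As our model for the sphere, we fix any ring spectrum $R$ whose unit $\Sph \to R$ is a stable equivalence. Thus
\[ D(Y) = F(Y_+,R), \qquad \ti D(Y) = F(Y,R), \]
and an augmentation is a ring map to $R$. For finite $X$ one may take $R = \Sph$. For infinite $X$ one takes a fibrant replacement of $\Sph$ in ring spectra \cite[Thm 12.1(iv)]{mmss}, as in \cite{mal}, so that the duals have the intended homotopy type. The argument is the same for every choice.

By a \emph{coalgebra} we mean a based space $Y$ with a based map $\delta\colon Y \to Y \sma Y$ satisfying $(\delta \sma \id)\delta = (\id \sma \delta)\delta$. No counit is required. Every based space has two such structures, the diagonal $\Delta$ and the constant map $0$.

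Put $S^1 = I/\partial I$, with the convention that every number $s \geq 1$ denotes the basepoint. On the reduced cylinder
\[ C = \Sigma X \sma I_+ = S^1 \sma X \sma I_+ \]
we define
\begin{equation}\label{eq:delta}
\delta\colon C \ra C \sma C, \qquad \delta(s,x,t) = (s+t,x,0) \sma (s,x,t).
\end{equation}

\begin{lem}\label{lem:cylinder}
Formula \eqref{eq:delta} makes $C$ a coalgebra. The inclusions of the two ends
\[ (\Sigma X,\Delta) \overset{i_0}{\ra} (C,\delta) \overset{i_1}{\longleftarrow} (\Sigma X,0) \]
are maps of coalgebras, and homotopy equivalences of based spaces.
\end{lem}

\begin{proof}
The formula is continuous on $I \times X \times I$. If $s \in \{0,1\}$ or $x$ is the basepoint, then its second factor is the basepoint. It therefore descends to a continuous based map on $C$.

At $t = 0$ the two factors are equal, so $\delta i_0 = (i_0 \sma i_0)\Delta$. At $t = 1$ we have $s + t \geq 1$, so the first factor is the basepoint and $\delta i_1$ is constant. Hence both inclusions respect the comultiplications. Like the end inclusions of any reduced cylinder, they are based homotopy equivalences.

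Finally, let $c = (s,x,t)$ be a point other than the basepoint, and put $c' = (s+t,x,0)$. Then $\delta(c) = c' \sma c$. Since $c'$ lies in the image of $i_0$, we also have $\delta(c') = c' \sma c'$. Therefore
\[ (\delta \sma \id)\delta(c) = c' \sma c' \sma c = (\id \sma \delta)\delta(c). \qedhere \]
\end{proof}

Now we dualize. If $(Y,\delta)$ is a coalgebra and $\mu$ is the multiplication of $R$, then $\ti D(Y)$ has the product
\begin{equation}\label{eq:product}
F(Y,R) \sma F(Y,R) \overset{\sma}{\ra} F(Y \sma Y, R \sma R) \xrightarrow{F(\delta,\mu)} F(Y,R).
\end{equation}
It is associative because $\delta$ is coassociative and $\mu$ is associative. We write $\ti D(Y)_\delta$ for this non-unital ring spectrum. Maps of coalgebras induce multiplicative maps, and $\delta = 0$ gives the zero product. Adjoining a unit produces a ring spectrum $\Sph \vee \ti D(Y)_\delta$, whose augmentation is the unit of $R$ on the first summand and zero on the second. So Lemma \ref{lem:cylinder} gives maps of augmented ring spectra
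\begin{equation}\label{eq:span}
\Sph \vee \ti D(\Sigma X)_\Delta \xleftarrow{\ \id \vee i_0^*\ } \Sph \vee \ti D(C)_\delta \xrightarrow{\ \id \vee i_1^*\ } \Sph \vee \ti D(\Sigma X)_0.
\end{equation}
Both are homotopy equivalences of underlying spectra, since the functor $\Sph \vee F(-,R)$ preserves homotopies.

It remains to make the standard identification of the left-hand term with $D(\Sigma X)$. The based map $q\colon (\Sigma X)_+ \to \Sigma X$ that is the identity on $\Sigma X$ commutes with diagonals. So $q^*$ is multiplicative, and together with the unit it defines a ring map
\[ j\colon \Sph \vee \ti D(\Sigma X)_\Delta \ra D(\Sigma X). \]
The inclusion of the basepoint of $\Sigma X$ is a cofibration, so evaluation there gives a levelwise fibration sequence
\begin{equation}\label{eq:split}
\ti D(\Sigma X) \overset{q^*}{\ra} D(\Sigma X) \overset{\ev}{\ra} R,
\end{equation}
split by the constant maps. As $\ev \circ q^*$ is zero, $j$ preserves augmentations. On homotopy groups, $j$ is the composite of isomorphisms
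\[ \pi_*\Sph \oplus \pi_* \ti D(\Sigma X) \cong \pi_* R \oplus \pi_* \ti D(\Sigma X) \cong \pi_* D(\Sigma X), \]
the second coming from the splitting of \eqref{eq:split}. Thus $j$ is a stable equivalence.

Composing $j$ with the left-hand map of \eqref{eq:span} gives the two equivalences in Theorem \ref{thm:main}. Every map we have written is natural in $X$. Strictly associative rings and their maps are in particular $A_\infty$ rings and $A_\infty$ maps, and weak equivalences of these are detected on underlying spectra. The proof is complete. \qed

\section{Remarks on models and coefficients.}\label{sec:remarks}

\begin{rmk}
One may prefer augmentations to land in $\Sph$ itself, even when $R \neq \Sph$. The rings in \eqref{eq:span} are already augmented in this sense. The corresponding model for $D(\Sigma X)$ is the pullback $F((\Sigma X)_+,R) \times_R \Sph$, and $j$ factors through it as a map of rings over $\Sph$. Pulling back \eqref{eq:split} gives a split levelwise fibration sequence with the same fiber and with base $\Sph$. So the factored map is again a stable equivalence, and the theorem holds with this convention too.
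\end{rmk}

\begin{rmk}
Since $i_0$ and $i_1$ are homotopic as based maps, the zig-zag \eqref{eq:span} becomes the identity in the homotopy category of spectra. The equivalence of Theorem \ref{thm:main} therefore refines the usual additive splitting of $D(\Sigma X)$.
\end{rmk}

\begin{rmk}
The product \eqref{eq:product} makes sense with $R$ replaced by any non-unital ring spectrum $A$. Taking $X = S^0$ in Lemma \ref{lem:cylinder}, we obtain natural multiplicative maps
\[ (\Omega A)_\Delta \longleftarrow F(S^1 \sma I_+,A)_\delta \ra (\Omega A)_0, \]
each a homotopy equivalence of underlying spectra. So $\Omega A$, with its pointwise product, is always equivalent to a ring with zero multiplication. This is a point-set form of the case $n=1$ of the theorem of Heuts and Land, for algebras in spectra.
\end{rmk}

\end{document}
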